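\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Definition}[Theorem]{Definition}
\theoremstyle{remark}
\newtheorem{Example}[Theorem]{Example}

\newcommand{\caA}{\mathcal{A}}
\newcommand{\caC}{\mathcal{C}}
\newcommand{\caN}{\mathcal{N}}
\newcommand{\caO}{\mathcal{O}}
\newcommand{\caP}{\mathcal{P}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\bb}{\mathfrak{b}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\eb}{\bar{e}}
\newcommand{\Clans}{{\tt Clans}}

\begin{document}
\pagestyle{plain}
\title{Governing singularities of symmetric orbit closures by linear algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A.~Woo, B.~J.~Wyser and A.~Yong proved that \emph{interval pattern avoidance} of clans governs every singularity mildness property of the $GL_p\times GL_q$-orbit closures in the flag variety. We give a short proof, consisting of one dimension count and one change of variables. It uses nothing about the orbits beyond their classification and their dimensions.
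\end{abstract}
\maketitle

\section{Introduction}

\subsection{Overview}
Let $G=GL_n$ with $n=p+q$, let $B$ be the group of invertible upper triangular matrices, and let $K=GL_p\times GL_q$ be the block diagonal subgroup. The flag variety $G/B$ has finitely many $K$-orbits. By work of G.~Lusztig--D.~Vogan \cite{LV}, the singularities of their closures carry information about representations of $U(p,q)$.

The orbits $\caO_\gamma$ and their closures $Y_\gamma$ are indexed by the set $\Clans_{p,q}$. A {\bf clan} $\gamma$ in this set pairs off some of the positions $1,\ldots,n$ into {\bf matchings} and puts a sign on each remaining position, so that the signs sum to $p-q$. It is written as a string in which matched positions carry the same number, such as $1{+}{-}1$ or $1212$. In {\bf Bruhat order}, $\alpha\le\gamma$ means $Y_\alpha\subseteq Y_\gamma$. The {\bf length} of $\gamma$ is
\[
\ell(\gamma)=\sum_{\text{matchings }(i<j)}(j-i)\ -\ \#\{\text{pairs of matchings forming the pattern }1212\}.
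\]

W.~M.~McGovern \cite{McG} characterized the smooth $Y_\gamma$ by pattern avoidance. A.~Woo--B.~J.~Wyser \cite{WW} found that the Gorenstein ones have no such characterization. A.~Woo--B.~J.~Wyser--A.~Yong \cite{WWY} then showed that patterns of \emph{intervals} suffice for every open local property that is stable under smooth morphisms, as they do for Schubert varieties \cite{WY,Woo}. The purpose of this paper is to give a short and elementary proof of their theorem.

\subsection{Main ideas}
Let $\alpha\le\gamma$ in $\Clans_{p,q}$ and $\beta\le\theta$ in $\Clans_{r,s}$. Following \cite{WWY}, an {\bf interval embedding} $[\alpha,\gamma]\hookrightarrow[\beta,\theta]$ is a set $I$ of $p+q$ positions such that
\begin{itemize}
\item[(a)] the substrings of $\beta$ and $\theta$ in positions $I$ are the clans $\alpha$ and $\gamma$;
\item[(b)] $\beta$ and $\theta$ have the same signs and matchings in the other positions; and
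\item[(c)] $\ell(\theta)-\ell(\beta)=\ell(\gamma)-\ell(\alpha)$.
\end{itemize}
A clan $\theta$ {\bf avoids} $[\alpha,\gamma]$ if there is no such embedding for any $\beta\le\theta$.

\begin{Example}\label{exa:intro}
The set $I=\{2,3,4,5\}$ embeds $[{+}{-}{-}{+},1212]$ in $[1{+}{-}{-}{+}1,123231]$. For $[{+}{-},11]$ and $[{+}{+}{-},1{+}1]$, the set $I=\{1,3\}$ satisfies (a) and (b) but not (c).\qed
\end{Example}

Let $\caC$ be the set of all Bruhat intervals of clans, for all $p$ and $q$. Give it the partial order $\preceq$ generated by
\[
[\alpha,\gamma]\preceq[\beta,\theta]\ \text{ if }[\alpha,\gamma]\hookrightarrow[\beta,\theta],
\qquad
[\alpha,\gamma]\preceq[\alpha',\gamma]\ \text{ if }\alpha'\le\alpha .
\]

\begin{Theorem}[{\cite[Theorem~1.3]{WWY}}]\label{thm:main}
Let $\caP$ be a singularity mildness property (Definition~\ref{def:mild}), and let $\caA_\caP$ consist of those $[\alpha,\gamma]\in\caC$ for which $Y_\gamma$ fails $\caP$ at every point of $\caO_\alpha$.
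\begin{itemize}
\item[(I)] $\caA_\caP$ is an upper order ideal of $(\caC,\preceq)$.
\item[(II)] $Y_\theta$ has $\caP$ everywhere if and only if $\theta$ avoids every interval in $\caA_\caP$.
\end{itemize}
\end{Theorem}

We represent a clan $\gamma$ by a matrix $x_\gamma$ whose square is the identity. Its $(i,i)$ entry is $\pm1$ if $\gamma_i=\pm$, its $(i,j)$ and $(j,i)$ entries are $1$ if $i$ and $j$ are matched, and its other entries are $0$. Set
\[
Q_\gamma=\{b\,x_\gamma b^{-1}: b\in B\},\qquad W_\gamma=\overline{Q_\gamma}.
\]
The singularities of $W_\gamma$ are those of $Y_\gamma$ (Lemma~\ref{lem:dictionary}), so Theorem~\ref{thm:main} reduces to the following statement.

\begin{Theorem}\label{thm:local}
If $[\alpha,\gamma]\hookrightarrow[\beta,\theta]$, then for some $d,d'\geq 0$ there is an isomorphism from a Zariski neighborhood of $(x_\beta,0)$ in $W_\theta\times\A^{d}$ to a Zariski neighborhood of $(x_\alpha,0)$ in $W_\gamma\times\A^{d'}$, taking the first point to the second.
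\end{Theorem}

The idea is as follows. By (a) and (b), the matrices $x_\beta$ and $x_\theta$ have a common direct summand $z$. For $y\in W_\theta$, consider the linear equations
\[
yf=fz,\qquad gy=zg
\]
in triangular matrices $f$ and $g$. Condition (c) says exactly that the solution space has the same dimension at $x_\beta$ as at $x_\theta$. The solutions therefore form a vector bundle near $x_\beta$. On the other hand, a general solution $(f,g)$ tells us how to split $z$ off from $y$, and what remains is a point of $W_\gamma$.

The proof in \cite{WWY} takes another route. It puts coordinates on the slices of J.~G.~M.~Mars--T.~A.~Springer \cite{MS}. It then uses the rank conditions and covering relations of B.~J.~Wyser \cite{Wys} to show, case by case, that certain coordinates vanish and that one slice embeds in the other. It concludes by irreducibility of the slices, which rests on M.~Brion's normality theorem \cite{Bri}. A.~Woo's coordinate-free proof for Schubert varieties \cite{Woo} also ends with an irreducibility theorem. Our proof needs no slices, no equations for orbit closures, no description of Bruhat order, and no normality.

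The earlier work closest to ours in method is that of K.~Bongartz \cite{Bon} on degenerations of modules. He showed that cancelling a common direct summand preserves the singularity, up to smooth equivalence, when it preserves the codimension. We borrow from him the idea of assembling spaces of homomorphisms of constant dimension into a vector bundle. Clans correspond to certain representations of type $D$ quivers; see G.~Bobi\'nski--G.~Zwara \cite{BZ} and R.~Kinser--J.~Rajchgot \cite{KR}. Our contribution is to recognize an interval embedding as a cancellation of Bongartz's kind, and to carry it out by an explicit substitution of triangular matrices. No result about modules or quivers is used.

As in \cite{WWY}, we work over $\C$. The ground field enters the proof only through the classical facts of Section~\ref{sec:prelim}; Sections~\ref{sec:linear} and~\ref{sec:proofs} read the same in any characteristic other than $2$.

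\subsection{Organization}
Section~\ref{sec:prelim} recalls the standard facts we need. Section~\ref{sec:linear} contains the dimension count and the change of variables. Theorems~\ref{thm:local} and~\ref{thm:main} are deduced in Section~\ref{sec:proofs}. Section~\ref{sec:MS} is a supplement, in which we also recover the isomorphism of slices proved in \cite{WWY}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Singularity mildness properties}
Locally closed subsets of varieties always carry their reduced structure.

\begin{Definition}[\cite{WWY}]\label{def:mild}
A property $\caP$ of the local rings of varieties is a {\bf singularity mildness property} if
\begin{enumerate}
\item the points of any variety at which $\caP$ holds form an open set; and
\item for any smooth morphism $\varphi:S\to S'$ and any $w\in S$, $\caP$ holds at $w$ if and only if it holds at $\varphi(w)$.
\end{enumerate}
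\end{Definition}

Since $K$ acts on $Y_\gamma$, such a property holds either at all points of an orbit $\caO_\alpha\subseteq Y_\gamma$ or at none.

\subsection{From flags to involutions}
Let $I_{p,q}={\rm diag}(1^p,(-1)^q)$, whose centralizer is $K$. Its conjugacy class $X_{p,q}\cong G/K$ is the closed set of matrices $y$ with $y^2=1$ whose $+1$ and $-1$ eigenspaces have dimensions $p$ and $q$. It contains $x_\gamma$ for each $\gamma\in\Clans_{p,q}$. Choose $M_\gamma\in G$ with
\[
M_\gamma^{-1}I_{p,q}M_\gamma=x_\gamma .
\]
Thus $I_{p,q}$ multiplies column $i$ of $M_\gamma$ by $\pm1$ when $\gamma_i=\pm$, and exchanges matched columns. The parametrization of orbits by clans reads as follows.

\begin{Theorem}[T.~Matsuki--T.~Oshima \cite{MO}, A.~Yamamoto \cite{Yam}]\label{thm:orbits}
The assignment $\gamma\mapsto\caO_\gamma=KM_\gamma B/B$ is a bijection from $\Clans_{p,q}$ to the set of $K$-orbits on $G/B$, and $\dim\caO_\gamma=\ell(\gamma)+\binom p2+\binom q2$.
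\end{Theorem}

Let $\bb$ be the algebra of upper triangular matrices, and let $A(x)=\{a\in\bb: ax=xa\}$.

\begin{Lemma}\label{lem:dictionary}
\begin{itemize}
\item[(i)] The $Q_\gamma$ are the distinct $B$-orbits on $X_{p,q}$.
\item[(ii)] If $\alpha\le\gamma$, then $x_\alpha\in W_\gamma$. A mildness property holds on $Y_\gamma$ along $\caO_\alpha$ if and only if it holds on $W_\gamma$ at $x_\alpha$.
\item[(iii)] $\dim A(x_\gamma)+\ell(\gamma)$ depends only on $p$ and $q$.
\end{itemize}
\end{Lemma}

\begin{proof}
The maps $M\mapsto MB$ and $M\mapsto M^{-1}I_{p,q}M$ are the quotient maps from $G$ to $G/B$ and to $K\backslash G\cong X_{p,q}$. Under them, $\caO_\gamma$ and $Q_\gamma$ have the same preimage $KM_\gamma B$. This gives (i). Both maps are smooth, hence open, so $Y_\gamma$ and $W_\gamma$ have the same preimage $\overline{KM_\gamma B}$, which is smooth over each of them. This gives (ii). The invertible elements of $A(x_\gamma)$ form the dense open subset $B\cap M_\gamma^{-1}KM_\gamma$. This group is conjugate to the stabilizer of $M_\gamma B$ in $K$, so its dimension is $\dim K-\dim\caO_\gamma$. This gives (iii).
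\end{proof}

\section{Linear algebra of interval embeddings}\label{sec:linear}

Fix an interval embedding $[\alpha,\gamma]\hookrightarrow[\beta,\theta]$ in positions $I$. From now on $n=r+s$, and $J=\{1,\ldots,n\}\setminus I$. Let $e$ be the diagonal matrix with $1$'s in positions $J$ and $0$'s in positions $I$, and put
\[
\eb=1-e,\qquad z=ex_\theta=x_\theta e .
\]
For a square matrix $u$ of size $p+q$, write $u\oplus z$ for the matrix that has $u$ in rows and columns $I$ and agrees with $z$ elsewhere. Define $u\oplus e$ in the same way.

For $\tau\in\Clans_{p,q}$, let $\Phi(\tau)$ be the clan that agrees with $\tau$ on $I$ and with $\theta$ on $J$. Then $\Phi$ is injective, $\Phi(\alpha)=\beta$, $\Phi(\gamma)=\theta$, and $x_{\Phi(\tau)}=x_\tau\oplus z$. If $b$ is upper triangular then so is $b\oplus e$, and hence $Q_\tau\oplus z\subseteq Q_{\Phi(\tau)}$.

Every point of the closed set
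\[
Z=\{y\in W_\theta: ye=ey=z\}
\]
has the form $u\oplus z$ with $u\in X_{p,q}$. So Lemma~\ref{lem:dictionary}(i) gives
\begin{equation}\label{eqn:Z}
Z\cap Q_\theta=Q_\gamma\oplus z,\qquad\text{and therefore}\qquad \overline{Z\cap Q_\theta}=W_\gamma\oplus z\subseteq Z .
\end{equation}

Let $V$ be the vector space $\bb e\times e\bb$. Its elements are pairs $(f,g)$ of upper triangular matrices, with $f$ supported in the columns $J$ and $g$ in the rows $J$. Define
\begin{align*}
H(y)&=\{(f,g)\in V:\ yf=fz,\ \ gy=zg\},\\
E&=\{(y,f,g)\in W_\theta\times V:\ (f,g)\in H(y)\}.
\end{align*}
We describe $E$ in two ways near its point $o=(x_\beta,e,e)$.

\subsection{The dimension count}

\begin{Lemma}\label{lem:bundle}
The projection $E\to W_\theta$ is a vector bundle over a neighborhood of $x_\beta$.
\end{Lemma}

\begin{proof}
Let $\tau\in\Clans_{p,q}$, $x=x_\tau\oplus z$ and $A=A(x)$, and note that $e\in A$. For $(f,g)\in V$ we have $fz=fx$ and $zg=xg$, so $H(x)=Ae\times eA$. The decomposition
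\[
A=\eb A\eb\oplus\eb Ae\oplus eA\eb\oplus eAe
\]
now yields
\[
\dim H(x)=\dim A-\dim\eb A\eb+\dim eAe .
\]
Here $\eb A\eb\cong A(x_\tau)$, while $eAe=\{a\in e\bb e: az=za\}$ does not depend on $\tau$. By Lemma~\ref{lem:dictionary}(iii),
\[
\dim H(x_{\Phi(\tau)})=\ell(\tau)-\ell(\Phi(\tau))+\text{a constant independent of $\tau$}.
\]
Thus condition (c) says that $\dim H(x_\beta)=\dim H(x_\theta)$.

The space $H(y)$ is the kernel of a matrix of regular functions of $y$. Hence the set $U\subseteq W_\theta$ on which $\dim H(y)$ is smallest is open, and $E$ is a vector bundle over $U$ by Cramer's rule. For $b\in B$, the map $(f,g)\mapsto(bf,gb^{-1})$ is an isomorphism $H(y)\to H(byb^{-1})$. So $U$ is $B$-stable, and it must contain the dense orbit $Q_\theta$. Since $\dim H(x_\beta)=\dim H(x_\theta)$, it also contains $x_\beta$.
\end{proof}

\begin{Example}
Take the first pair of intervals in Example~\ref{exa:intro}, where $J=\{1,6\}$. The first column of $f$ has one free entry, and $yf=fz$ says that the last column is $y$ times the first. Likewise $g$ is determined by the one free entry of its last row. So $\dim H(y)=2$ for all $y\in W_\theta$. For the second pair, where (c) fails, the dimension jumps from $2$ at $x_{1+1}$ to $3$ at $x_{++-}$.\qed
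\end{Example}

\subsection{The change of variables}
Let $V_0$ be the linear subspace of $V$ consisting of the pairs $(f,k)$ such that $ke$ commutes with $z$.

\begin{Lemma}\label{lem:split}
There is an isomorphism from an open neighborhood of $o$ in $E$ to an open neighborhood of $o$ in $Z\times V_0$ that fixes $o$ and keeps the first coordinate in its $B$-orbit.
\end{Lemma}

\begin{proof}
For $(y,f,g)\in W_\theta\times V$, set
\[
b_1=\eb+f,\qquad k=gb_1,\qquad b_2=\eb+k .
\]
Then $k\in e\bb$, and $b_1,b_2$ are upper triangular and equal to the identity at $o$. On the open set where both are invertible, set
\[
b=b_2b_1^{-1}\in B,\qquad y'=byb^{-1}.
\]
The map $(y,f,g)\mapsto(y',f,k)$ fixes $o$. It is an isomorphism onto the open subset of $W_\theta\times V$ where $\eb+f$ and $\eb+k$ are invertible. Indeed, $f$ and $k$ determine $b_1$, $b_2$ and $b$, and then $g=kb_1^{-1}$ and $y=b^{-1}y'b$.

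It remains to rewrite the equations of $E$. Let $h=ke=b_2e$. Then $h=ehe$, and the $J\times J$ block of $h$ is invertible, being a principal submatrix of the invertible triangular matrix $b_2$. From $f=b_1e$ and $k=eb_2$ we get $bf=h$ and $gb^{-1}=e$. So the equations $yf=fz$ and $gy=zg$ become
\begin{equation}\label{eqn:new}
y'h=hz,\qquad ey'=z .
\end{equation}
If these hold, then $zh=ey'h=ehz=hz$. Hence $y'h=zh$, and cancelling $h$ gives $y'e=z$. Thus $(y',f,k)\in Z\times V_0$. Conversely, if $(y',f,k)\in Z\times V_0$, then $ey'=z$ and $y'h=y'eh=zh=hz$, which is \eqref{eqn:new}.
\end{proof}

\section{Proof of Theorems~\ref{thm:local} and~\ref{thm:main}}\label{sec:proofs}

\subsection{Proof of Theorem~\ref{thm:local}}
Let $\Omega$ be a sufficiently small open neighborhood of $o$ in $E$. By Lemma~\ref{lem:bundle}, $\Omega$ is isomorphic over $W_\theta$ to an open subset of $W_\theta\times\A^d$. In particular, the points with first coordinate in $Q_\theta$ are dense in $\Omega$.

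Lemma~\ref{lem:split} carries $\Omega$ isomorphically to an open subset $\Omega'$ of $Z\times V_0$, in which the points with first coordinate in $Q_\theta$ are again dense. By \eqref{eqn:Z},
\[
\Omega'\subseteq(W_\gamma\oplus z)\times V_0\subseteq Z\times V_0 .
\]
Hence $\Omega'$ is open in $(W_\gamma\oplus z)\times V_0\cong W_\gamma\times\A^{d'}$. The point $o$ lies over $x_\beta=x_\alpha\oplus z$, so translating the two affine spaces completes the proof.\qed

\subsection{Proof of Theorem~\ref{thm:main}}
(I): Let $[\alpha,\gamma]\in\caA_\caP$. We check the two generating relations of $\preceq$.

Suppose $[\alpha,\gamma]\hookrightarrow[\beta,\theta]$. By Lemma~\ref{lem:dictionary}(ii), $W_\gamma$ fails $\caP$ at $x_\alpha$. The projections $W_\gamma\times\A^{d'}\to W_\gamma$ and $W_\theta\times\A^d\to W_\theta$ are smooth, so Theorem~\ref{thm:local} shows that $W_\theta$ fails $\caP$ at $x_\beta$. By Lemma~\ref{lem:dictionary}(ii) again, $[\beta,\theta]\in\caA_\caP$.

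Suppose $\alpha'\le\alpha$. The locus in $Y_\gamma$ where $\caP$ fails is closed and contains $\caO_\alpha$, so it contains $\caO_{\alpha'}$. Thus $[\alpha',\gamma]\in\caA_\caP$.

(II): If $\caP$ fails at a point of $Y_\theta$, it fails along the whole orbit $\caO_\beta$ of that point. Then $[\beta,\theta]$ lies in $\caA_\caP$ and embeds in itself, so $\theta$ does not avoid it. Conversely, if an interval of $\caA_\caP$ embeds in some $[\beta,\theta]$, then $[\beta,\theta]\in\caA_\caP$ by (I), so $\caP$ fails somewhere on $Y_\theta$.\qed

\section{The Mars--Springer varieties}\label{sec:MS}

In \cite{WWY}, Theorem~\ref{thm:main} is derived from an isomorphism of slices. Nothing above depends on that isomorphism, but it follows quickly from Theorem~\ref{thm:local}.

Let $U^-$ be the group of lower triangular unipotent matrices. For $\alpha\le\gamma$ in $\Clans_{p,q}$, put
\[
S_\alpha=\{v\,x_\alpha v^{-1}: v\in U^-\cap x_\alpha U^-x_\alpha\},\qquad
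\caN_{\gamma,\alpha}=W_\gamma\cap S_\alpha .
\]
Up to conjugation by a diagonal matrix, $\caN_{\gamma,\alpha}$ is the {\bf Mars--Springer variety} that \cite{WWY} writes in coordinates. The set $S_\alpha$ is closed and irreducible, being an orbit of a unipotent group on an affine variety.

We use three facts from \cite[Section~6.4]{MS}. The action map $B\times S_\alpha\to X_{p,q}$ is smooth; $\dim S_\alpha$ is the codimension of $Q_\alpha$ in $X_{p,q}$; and a one-parameter subgroup of $B$ preserves $S_\alpha$ and contracts it to $x_\alpha$. By base change, $B\times\caN_{\gamma,\alpha}\to W_\gamma$ is smooth and $\caN_{\gamma,\alpha}$ has pure dimension $\ell(\gamma)-\ell(\alpha)$. By the contraction, every irreducible component of $\caN_{\gamma,\alpha}$ contains $x_\alpha$.

\begin{Corollary}[{\cite[Theorem~4.5]{WWY}}]
If $[\alpha,\gamma]\hookrightarrow[\beta,\theta]$, then $u\mapsto u\oplus z$ is an isomorphism $\caN_{\gamma,\alpha}\to\caN_{\theta,\beta}$.
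\end{Corollary}

\begin{proof}
If $v\in U^-\cap x_\alpha U^-x_\alpha$, then $v\oplus e\in U^-\cap x_\beta U^-x_\beta$. Together with \eqref{eqn:Z}, this shows that the map is a closed embedding of $\caN_{\gamma,\alpha}$ in $\caN_{\theta,\beta}$.

To the local ring $(R,\mm)$ of a point on a variety, attach the series
\[
(1-t)^{\dim R}\sum_{i\ge0}\dim(\mm^i/\mm^{i+1})\,t^i .
\]
A smooth morphism only adjoins power series variables to the completed local ring, so it preserves this series. By Theorem~\ref{thm:local} and the facts above, the series is therefore the same for
\[
(\caN_{\theta,\beta},x_\beta),\quad (W_\theta,x_\beta),\quad (W_\gamma,x_\alpha)\quad\text{and}\quad(\caN_{\gamma,\alpha},x_\alpha).
\]
The two slices have equal dimension by (c), so their local rings have the same Hilbert function. The surjection between these rings is then bijective modulo every power of the maximal ideal, and so it is injective by Krull's intersection theorem. Hence the image of $\caN_{\gamma,\alpha}$ contains a neighborhood of $x_\beta$ in $\caN_{\theta,\beta}$. Being closed, it contains every irreducible component through $x_\beta$, and these are all the components.
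\end{proof}

\end{document}
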